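# The Brjuno condition in Ueda theory: arbitrary codimension, non-abelian monodromy, and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\subset X$ be a compact complex submanifold of infinite Ueda type with unitary flat normal bundle. Under a Brjuno condition on the monodromy, we prove that $Y$ is a leaf of a holomorphic foliation with unitary linear holonomy. Resonances are allowed, and the monodromy need not be virtually abelian when $Y$ is Kähler. The semisimple part of the monodromy imposes no arithmetic condition. Conversely, every non-Brjuno flat line bundle on a compact Riemann surface is the normal bundle of a non-linearizable embedding of infinite type.

## 1. Introduction

Let $Y$ be a compact connected complex submanifold of codimension $r$ in a complex manifold $X$, with ideal sheaf $\mathcal I$. Assume that $N=N_{Y/X}$ is unitary flat, with constant transition matrices $T_{ij}\in U(r)$ and monodromy $\rho:\Gamma=\pi_1(Y)\to U(r)$.

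A *system of type $n$* is a family of local holomorphic defining maps $u_j:V_j\to\mathbb C^r$ of $Y$ that induce the chosen flat coordinates on $N$ and satisfy
$$u_i\equiv T_{ij}u_j \pmod{\mathcal I^{n+1}}.$$
The pair $(Y,X)$ has *infinite type* if such systems exist for every $n$. Equivalently, all obstruction classes of [U, K] vanish. The pair is *(vertically) linearizable* if some system satisfies $u_i=T_{ij}u_j$. The level sets of the $u_j$ then form a holomorphic foliation having $Y$ as a leaf with holonomy $\rho$.

### Known results

Following Arnol'd [A], Ueda [U] proved for $r=1$ that infinite type implies linearizability when $N$ is torsion or Diophantine. Koike [K, Theorem 1.1] extended this to all $r$, provided that on a finite cover $N$ is trivial or a sum of line bundles satisfying a strong Diophantine condition. The main later advances are these.

* Gong and Stolovitch [GS] allow general unitary flat $N$. Their vertical linearization theorem assumes that $TX|_Y$ splits and that $H^0(Y,N\otimes \mathrm{Sym}^mN^*)=0$ for $m\ge2$. It also imposes a condition on the bounds $K_m$ for the cohomological equations, which forces $K_2\cdots K_m$ to grow at most exponentially. Their Brjuno-type theorem concerns full linearization and needs formal equivalence with the normal bundle.
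* Ogawa [O] obtained holomorphic tubular neighborhoods of curves in surfaces under a Brjuno condition. In particular, this applies to every elliptic curve with non-torsion Brjuno normal bundle.
* Stolovitch and Wu [SW] and Wu [W] treated tori and their finite étale quotients under Diophantine conditions.
* Chen, Filip, Sun, Tosatti and Zhang [CFSTZ] showed that smooth anticanonical curves of self-intersection zero need no arithmetic condition.

In the negative direction, Ueda [U, §5.4] obtained non-linearizable pairs by suspending non-linearizable germs. With Yoccoz's theorem [Y], suspension shows that the Brjuno condition is necessary for line bundles with *cyclic* monodromy. Filip and Tosatti [FT] constructed elliptic curves in rational surfaces that have no holomorphic tubular neighborhood. I know of no earlier result covering all non-Brjuno line bundles, even on an elliptic curve.

### New results

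Identify unitary flat bundles with unitary representations of $\Gamma$, and fix a finite generating set $S$. For such a representation $E$, let $\kappa(E)\in(0,1]$ be the largest number at most $1$ such that
$$\sum_{\gamma\in S}|\gamma v-v|^2\ge\kappa(E)^2|v|^2\qquad\text{for all }v\perp E^\Gamma .$$
Put $E_m=N\otimes\mathrm{Sym}^mN^*$ and $\omega(n)=\min_{2\le m\le n}\kappa(E_m)$. We call $N$ **Brjuno** if
$$\sum_{k\ge1}2^{-k}\log\frac1{\omega(2^k)}<\infty .$$
This does not depend on $S$. Invariant vectors, that is, resonances, are ignored. For $N=\bigoplus L_i$, the number $\omega(n)$ is comparable to the least distance from the trivial bundle to a nontrivial $L_i^{-1}\otimes L^\alpha$ with $\alpha\in\mathbb N^r$ and $2\le|\alpha|\le n$.

**Theorem A.** *Suppose that $Y$ is Kähler or that $\rho(\Gamma)$ is virtually abelian. If $N$ is Brjuno and $(Y,X)$ has infinite type, then $(Y,X)$ is linearizable.*

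*Moreover, let $X'\supset Y$ be a submanifold with $N_{Y/X'}$ unitary flat. Then the same foliation is defined by a linearizing system $u_j=(u_j',u_j'')$ with block diagonal transition matrices and $X'=\{u_j''=0\}$ near $Y$.*

Koike's bundles have virtually abelian monodromy and satisfy $\omega(n)\ge cn^{-C}$, by (K3) below. So Theorem A contains both parts of [K, Theorem 1.1]. It needs no splitting or cohomology vanishing, and it allows $\kappa(E_m)\to0$.

Let $G$ be the closure of $\rho(\Gamma)$, let $G^0$ be its identity component, and put $H=[G^0,G^0]$. Set $\omega^{\rm ab}(n)=\min_{2\le m\le n}\kappa(E_m^H)$. The trivial group counts as semisimple.

**Theorem B.** *There are $c,C>0$ such that*
$$\min\{\omega^{\rm ab}(n),\,c(\log n)^{-C}\}\le\omega(n)\le\omega^{\rm ab}(n)\qquad(n\ge2).$$
*In particular, $N$ is automatically Brjuno in each of the following cases:*

1. *$G^0$ is semisimple.*
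2. *$H$ has no nonconstant invariant polynomial on $\mathbb C^r$, for example if $r\ge2$ and $G\supset SU(r)$.*
3. *All eigenvalues of all $\rho(\gamma)$ are algebraic numbers.*

**Theorem C.** *Let $Y$ be any compact Riemann surface and $L$ any non-Brjuno unitary flat line bundle on $Y$. There is a complex surface $X\supset Y$ with $N_{Y/X}\cong L$ and a holomorphic retraction onto $Y$ such that $(Y,X)$ has infinite type and is not linearizable. Every neighborhood of $Y$ contains a compact curve disjoint from $Y$.*

In particular, the Arnol'd–Ogawa tubular neighborhood theorem for elliptic curves is sharp for every non-torsion normal bundle of degree zero. We also obtain an exact criterion in higher codimension.

**Theorem D.** *Let $N$ be a unitary flat bundle on a compact Riemann surface $Y$. Suppose that the image of $G^0$ in $PU(r)$ is semisimple. (By Schur's lemma, this holds if $\rho$ is irreducible on every subgroup of finite index.) The following are equivalent.*

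* *(a) Every pair $(Y,X)$ of infinite type with normal bundle $N$ is linearizable.*
* *(b) $N$ is Brjuno.*
* *(c) $\det N$ is Brjuno, or $H$ has no nonconstant invariant polynomial on $\mathbb C^r$.*

For example, let $\rho=\chi\otimes\rho_0$ with $\chi$ a unitary character. If $\rho_0$ has dense image in $SU(2)$, then (a) holds for every $\chi$. If $\rho_0$ has dense image in $SO(3)$, then (a) holds exactly when $\chi$ is Brjuno.

We do not treat non-Kähler $Y$ whose normal monodromy is not virtually abelian. We claim sharpness only in the settings of Theorems C and D.

**Methods.** Theorem A combines Brjuno's order-doubling scheme [Br] with a gradient estimate that has no small divisor. Fibrewise holomorphic tubular neighborhoods and a related cancellation on elliptic curves appear in [CFSTZ]. Theorem B uses the Solovay–Kitaev argument [DN], whose consequences for spectral gaps are well known (see [V]). Theorem C follows Yoccoz's strategy [Y] of building a counterexample backwards, one resonance at a time. Renormalization is replaced by a gluing based on Hörmander's estimate, a tool used in a related construction in [PY].

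## 2. Flat bundles

We use three elementary facts.

* **(K1)** $\kappa(E\oplus E')=\min\{\kappa(E),\kappa(E')\}$.
* **(K2)** If $\gamma$ has word length $\ell$, then $|\gamma v-v|\le\ell\max_{\gamma'\in S}|\gamma'v-v|$.
* **(K3)** If $\Gamma'$ is a normal subgroup of finite index, then $\kappa_\Gamma(E)\ge c\,\kappa_{\Gamma'}(E)$ with $c>0$ independent of $E$.

For (K3), apply (K2) on $(E^{\Gamma'})^\perp$, and note that $E^{\Gamma'}$ is a sum of copies of the finitely many irreducible representations of $\Gamma/\Gamma'$.

By the maximum principle, holomorphic sections of unitary flat bundles on $Y$ are parallel [K, Lemma 2.1]. A polynomial map or formal series $N\to E$ is called *parallel* if its coefficients are constant in flat frames.

**Lemma 1.** *Let $(u_j)$ be a system of type $n$, and let $E$ be unitary flat with transition matrices $R_{ij}$. If holomorphic maps $g_j$ satisfy $g_i\equiv R_{ij}g_j$ modulo $\mathcal I^{n+1}$, then $g_j\equiv P(u_j)$ modulo $\mathcal I^{n+1}$ for a parallel polynomial map $P:N\to E$.*

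*Proof.* If the $g_j$ vanish to order $m\le n$, their terms of order $m$ define a holomorphic, hence parallel, section $P_m$ of $E\otimes\mathrm{Sym}^mN^*$. The maps $g_j-P_m(u_j)$ satisfy the same congruences and vanish to order $m+1$. Conclude by induction. ∎

Fix a Hermitian metric and a Hermitian connection on $TY$. Write $\nabla=\partial+\bar\partial$ for flat connections and $\|\cdot\|_l$ for the $L^2$ Sobolev norm of order $l$. Give $\mathrm{Sym}^mN^*$ the metric induced from $(N^*)^{\otimes m}$. The next lemma refines Ueda's lemma [U, Lemma 4]. The important point is that (1) contains no small divisor.

**Lemma 2.** *Suppose that $Y$ is Kähler or that $\rho(\Gamma)$ is virtually abelian, and fix $l$. There is $C_0\ge1$ such that, for every $m$ and every smooth section $f$ of $E_m$,*
$$\|\nabla f\|_l\le C_0\|\bar\partial f\|_l, \tag{1}$$
*and for some parallel section $p$,*
$$\|f-p\|_l\le C_0\,\kappa(E_m)^{-1}\|\nabla f\|_l. \tag{2}$$

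*Proof.* For coordinate balls $U'\Subset U$, ellipticity and the Poincaré inequality give
$$\|df\|_{l,U'}\le C\big(\|\bar\partial f\|_{l,U}+\|df\|_{0,U}\big)$$
for scalar functions. Summing squares of components in flat unitary frames gives the same estimate, uniformly in the rank. So it suffices to prove (1) for $l=0$.

If $\varpi$ is a Kähler form, Stokes' theorem gives
$$\int_Y i\sum_\lambda df_\lambda\wedge d\bar f_\lambda\wedge\varpi^{\dim Y-1}=0 .$$
This says that $\|\partial f\|_0=\|\bar\partial f\|_0$ for the Kähler metric, and (1) follows.

If $\rho(\Gamma)$ is virtually abelian, pass to a fixed finite cover on which every $E_m$ is an orthogonal sum of flat line bundles. The group of unitary characters is compact. So it suffices to prove (1) uniformly near a given flat line bundle $(L,\nabla)$, that is, for the connections $\nabla+i\alpha$ with $\alpha$ a small real harmonic $1$-form.

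Write $f=p+g$, where $p$ is $\nabla$-parallel and $g$ is orthogonal to the parallel sections. We claim that
$$\|\alpha\|_0\,|p|+\|g\|_1\le C\|i\alpha^{0,1}p+\bar\partial g\|_0. \tag{3}$$
By ellipticity, $\|g\|_1\le C\|\bar\partial g\|_0$ and $\bar\partial$ has closed range. If $L$ is nontrivial, then $p=0$ and (3) follows.

If $L$ is trivial, it remains to see that $\alpha\mapsto\alpha^{0,1}$ is injective modulo the range of $\bar\partial$. Suppose $\alpha^{0,1}=\bar\partial h$. Then $d\alpha=0$ gives $\partial\bar\partial\operatorname{Im}h=0$. Hence $\operatorname{Im}h$ is constant, $\alpha$ is exact, and $\alpha=0$. This proves (3).

For small $\alpha$, the additional term $i\alpha^{0,1}g$ in $(\bar\partial+i\alpha^{0,1})f$ is absorbed by the left side of (3). That side controls $\|(\nabla+i\alpha)f\|_0$, so (1) holds.

For (2), lift $f$ to an equivariant function on the universal cover. Take a relatively compact open set $U$ projecting onto $Y$. Take also a connected, smoothly bounded, relatively compact domain $U^+$ containing $U$ and all $\gamma U$ with $\gamma\in S$. If $v$ is the mean of $f$ over $U^+$, then
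$$\|f-v\|_{0,U^+}\le C\|\nabla f\|_0 .$$
Comparing $U$ with $\gamma U$ gives $|\gamma v-v|\le C\|\nabla f\|_0$ for $\gamma\in S$. The projection $p$ of $v$ to $E_m^\Gamma$ therefore satisfies $\|f-p\|_0\le C\kappa(E_m)^{-1}\|\nabla f\|_0$. Since $\nabla(f-p)=\nabla f$, this gives (2). ∎

## 3. Proof of Theorem A

### 3.1. The equation

Choose a smooth map $\Psi$ from a neighborhood of the zero section of $N$ to $X$ that is holomorphic on fibres, is the identity on $Y$, and induces the identity on the normal bundle. Such maps exist locally. In a holomorphic chart of $X$, the three conditions are preserved by convex combinations whose coefficients depend smoothly on the base point. So the local maps can be patched one chart at a time. The map $\Psi$ is a diffeomorphism near $Y$.

Let $(z,w)$ be flat coordinates on $N$. In a holomorphic chart of $X$, define $\mu$ and $a$ by
$$\Psi_{\bar z}+\mu\cdot\Psi_z+a\cdot\Psi_w=0 .$$
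They are smooth, and holomorphic in $w$. They are global $(0,1)$-forms along $Y$ with values in $T^{1,0}Y$ and $N$, respectively. In a suitable chart $\Psi=(z+O(w),\,w+O(w^2))$, so $\mu=O(w)$ and $a=O(w^2)$.

A fibrewise holomorphic function $u$ is holomorphic on $X$ exactly when
$$Du:=\bar\partial u+\mu\cdot\partial u+a\cdot\partial_wu=0,$$
where $\partial$ and $\bar\partial$ act in $z$. We must find an $N$-valued solution $u=w+O(w^2)$.

We work with formal series in $w$ with smooth coefficients. Call $D$ *formally solvable* if for every $n$ there is $u=w+O(w^2)$ with $Du=O(w^{n+1})$. Our $D$ is formally solvable, because the degree $n$ Taylor polynomials of a system of type $n$ glue to such a $u$.

For a change of variable $\phi=w+F$ with $F=O(w^2)$, the chain rule gives $D(u\circ\phi)=(D'u)\circ\phi$. Here $D'$ has coefficients
$$\mu'=\mu\circ\phi^{-1},\qquad a'=(a+\bar\partial F+\mu\cdot\partial F+a\cdot\partial_wF)\circ\phi^{-1}. \tag{4}$$
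Formal solvability is preserved by such changes.

**Lemma 3.** *Suppose that $D$ is formally solvable and $a=O(w^{n+1})$, with $n\geq1$. There is an $N$-valued polynomial $F$, with terms of degrees $n+1,\dots,2n$, such that*
$$\bar\partial F+\mu\cdot\partial F+a=O(w^{2n+1}). \tag{5}$$
*For any such $F$, formula (4) gives $a'=O(w^{2n+1})$.*

*Proof.* Take $u=\sum u_m$ with $u_1=w$ and $Du=O(w^{2n+1})$. For $m\le n$, the part of degree $m$ of this equation is
$$\bar\partial u_m+\sum_{i<m}\mu_{m-i}\cdot\partial u_i=0 .$$
By induction, $u_1,\dots,u_n$ are holomorphic and hence parallel.

Let $Q$ be the formal inverse of $u_1+\dots+u_n$. It is parallel, so $D(Q\circ u)=dQ(u)\,Du=O(w^{2n+1})$. Also $Q\circ u=w+O(w^{n+1})$. Write its truncation at degree $2n$ as $w+F$. Both assertions follow because $a\cdot\partial_wF=O(w^{2n+1})$. ∎

### 3.2. Norms

Fix $l=\dim_{\mathbb C}Y+2$. The norm $\|\cdot\|_l$ controls the $C^1$ norm and satisfies the Sobolev product estimate, with constants independent of the ranks of the flat bundles. Pointwise, contracting an index of one tensor with an index of another is submultiplicative, and symmetrization does not increase norms. Let $\|\cdot\|$ be a fixed multiple of $\|\cdot\|_l$ that is submultiplicative for these operations.

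For $g=\sum g_m$ with $g_m$ homogeneous of degree $m$ in $w$, put
$$|g|_t=\sum_m\|g_m\|\,t^m .$$
Expanding $g_m(w+F,\dots,w+F)$ multilinearly gives
$$|g(w+F)|_t\le|g|_{t+|F|_t}. \tag{6}$$
Also $|\mu\cdot\partial F|_t\le|\mu|_t|\nabla F|_t$, and $|a\cdot\partial_wF|_t\le(2n/t)|a|_t|F|_t$ when $\deg F\le2n$. Finally, if $F=O(w^2)$ and $|F|_\tau\le\tau-t'$, then
$$|g\circ(w+F)^{-1}|_{t'}\le|g|_\tau. \tag{7}$$
Indeed, the inverse is $w+\tilde F$, where $\tilde F$ is obtained by iterating $\tilde F\mapsto-F(w+\tilde F)$ from $0$. Each coefficient stabilizes, and by (6) every iterate satisfies $|\tilde F|_{t'}\le\tau-t'$.

**Lemma 4.** *Let $D$ be formally solvable and let $n\ge2$. Suppose that*
$$a=O(w^{n+1}),\qquad|\mu|_t\le\frac1{2C_0},\qquad|a|_t\le t. \tag{8}$$
*Put $c_0=(3+2C_0)^{-2}$, and define $\theta\in(0,1)$ by $\theta^n=c_0\,\omega(2n)/n$. Then $F$ in Lemma 3 can be chosen so that $|F|_{\theta t}\le\theta t/(2n)$ and $D'$ satisfies (8) with $(2n,\theta^2t)$ in place of $(n,t)$.*

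*Proof.* Put $\tau=\theta t$ and $t'=\theta\tau$. Then $|a|_\tau\le\theta^n\tau$. By (1) and (5),
$$|\nabla F|_\tau\le C_0\big(|a|_\tau+|\mu|_\tau|\nabla F|_\tau\big),\qquad\text{so}\qquad|\nabla F|_\tau\le2C_0\theta^n\tau .$$
Subtracting a parallel polynomial from $F$ does not affect (5). By (2), we may therefore assume that
$$|F|_\tau\le2C_0^2\,\omega(2n)^{-1}\theta^n\tau\le\frac{\tau}{2n}.$$
Since $\theta^n\le1/2$, we have $1-\theta\ge1/(2n)$. Thus $|F|_\tau\le\tau-t'$. Now (4) and (7) give $|\mu'|_{t'}\le|\mu|_\tau$ and
$$|a'|_{t'}\le(3+2C_0)\theta^n\tau=(3+2C_0)\theta^{n-1}t'\le t',$$
because $\theta^{n-1}\le\theta^{n/2}\le\sqrt{c_0}$. ∎

### 3.3. Convergence

Apply Lemma 3 with $n=1$ and absorb the change of variable into $\Psi$. By Cauchy's estimates, (8) then holds with $n=2$ and some small $t=t_1$.

Apply Lemma 4 successively with $n=2^k$ for $k\ge1$. This gives maps $\phi_k=w+F_k$ and radii $t_{k+1}=\theta_k^2t_k$. By the Brjuno condition,
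$$\sum_k\log\frac1{\theta_k}=\sum_k2^{-k}\log\frac{2^k}{c_0\,\omega(2^{k+1})}<\infty .$$
So $t_k$ decreases to some $t_\infty>0$, and $|F_k|_\tau\le2^{-k-1}\tau$ for all $\tau\le t_\infty$.

Write $\phi_k\circ\dots\circ\phi_1=w+U_k$, with $U_0=0$. Put $\sigma=t_\infty/2$ and $\sigma_k=\sigma+|U_k|_\sigma$. Since $U_k-U_{k-1}=F_k(w+U_{k-1})$, induction and (6) give
$$|U_k-U_{k-1}|_\sigma\le2^{-k-1}\sigma_{k-1},\qquad\sigma_k\le\sigma\prod_{j\le k}(1+2^{-j-1})<2\sigma .$$
Hence $w+U_k$ converges to a series $u=w+O(w^2)$ with $|u-w|_\sigma<\infty$. Since $D(w+U_k)=O(w^{2^{k+1}+1})$, we have $Du=0$. On $\{|w|<\sigma\}$, the map $u$ is $C^1$ and fibrewise holomorphic. It is therefore holomorphic on $X$, and its local expressions form a linearizing system.

### 3.4. Intermediate submanifolds

The inclusion $N'=N_{Y/X'}\to N$ is a holomorphic section of a unitary flat bundle, so it is parallel. Thus there is an orthogonal flat splitting $N=N'\oplus N''$. Write $u_j=(u_j',u_j'')$ in adapted flat frames.

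The restrictions $u'_j|_{X'}$ form a linearizing system for $(Y,X')$. Apply Lemma 1 on $X'$ to $u_j''|_{X'}$ for every $n$. It shows that the Taylor series of $u_j''|_{X'}$ in $u_j'$ is a parallel series $P(u_j')$. This series converges, and it starts in degree at least $2$. Replacing $u_j''$ by $u_j''-P(u_j')$ gives the required system and does not change the level sets. ∎

## 4. Proof of Theorem B

The group $H$ is compact, connected, semisimple, and normal in $G$. Since $\rho(\Gamma)\cap G^0$ is dense in $G^0$, taking commutators shows that $\Lambda=\rho(\Gamma)\cap H$ is dense in $H$. Let $\ell(\delta)$ be the least integer such that the elements of $\Lambda$ of $S$-word length at most $\ell(\delta)$ are $\delta$-dense in $H$ for the operator norm.

We recall the Solovay–Kitaev argument. Choose a basis of $\operatorname{Lie}H$ consisting of brackets $[A_i,B_i]$. An element of $H$ within $\delta$ of the identity has the form $\exp\sum t_i[A_i,B_i]$ with $t_i=O(\delta)$. Up to $O(\delta^{3/2})$, it is the product of the group commutators of $\exp(\pm|t_i|^{1/2}A_i)$ and $\exp(|t_i|^{1/2}B_i)$.

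These elements lie within $O(\delta^{1/2})$ of the identity. Replacing them by $\delta$-approximations in $\Lambda$ therefore changes each commutator by $O(\delta^{3/2})$. It follows that, for small $\delta$,
$$\ell(\delta^{4/3})\le(4\dim H+1)\,\ell(\delta),$$
and hence $\ell(\delta)\le C(\log(1/\delta))^C$.

Let $v\perp E_m^H$ be a unit vector. Its average over $H$ is zero, so $|hv-v|\ge1$ for some $h\in H$. Choose $\gamma$ of length at most $C(\log m)^C$ with $\|\rho(\gamma)-h\|\le1/(2m+2)$. The actions of $\gamma$ and $h$ on $E_m$ differ by at most $1/2$, so $|\gamma v-v|\ge1/2$. By (K2),
$$\kappa\big((E_m^H)^\perp\big)\ge c(\log m)^{-C}.$$
The inequalities of the theorem now follow from (K1).

In case 1, $\Gamma$ acts on $E_m^H$ through the finite group $G/H$. So $\omega^{\rm ab}$ is bounded below by (K3).

In case 2, Hilbert's finiteness theorem says that $\bigoplus_mE_m^H$ is a finitely generated module over $\mathbb C[w]^H=\mathbb C$. So $E_m^H=0$ for large $m$.

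In case 3, fix finitely many generators of $\Gamma^0=\rho^{-1}(G^0)$. This group acts on $E_m^H$ through the torus $G^0/H$, hence by a sum of characters. A nontrivial one takes a value different from $1$ on some generator. That value is a product of $m+1$ eigenvalues of the generator or their inverses.

Baker's theorem [Ba, Theorem 3.1] implies that, for fixed nonzero algebraic numbers $\lambda_i$ and integers $|b_i|\le B$ with $B\geq2$, the number $|\prod\lambda_i^{b_i}-1|$ is either zero or at least $B^{-C}$. With (K1) and (K3), this gives $\omega^{\rm ab}(n)\ge cn^{-C}$. ∎

## 5. Proof of Theorem C

Since $L$ is not Brjuno, it is non-torsion and $Y$ has genus $g\ge1$. Write its monodromy on a basis of $H_1(Y,\mathbb Z)$ as $e^{2\pi i\vartheta}$ with $\vartheta\in\mathbb R^{2g}$. Let $\varepsilon(q)>0$ be the sup-norm distance from $q\vartheta$ to $\mathbb Z^{2g}$. It is comparable to $\kappa(L^q)$.

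### 5.1. Choosing the resonances

**Lemma 5.** *There are integers $q_1<q_2<\cdots$ such that, with $\varepsilon_k=\varepsilon(q_k)$ and $b_k=q_k^{-1}\log(1/\varepsilon_k)$,*
$$\varepsilon_k\le e^{-\sqrt{q_k}},\qquad\varepsilon_{k+1}^{1/3}\le\exp(-\varepsilon_k^{-5}),\qquad\sum_k\frac1{q_k}<\infty,\qquad\sum_k b_k=\infty .$$

*Proof.* Call $p$ a *record* if $\varepsilon(p)<\varepsilon(q)$ for all $1\le q<p$. Call a record *good* if $\varepsilon(p)\le e^{-\sqrt p}$. Let $p(k)$ be the largest record below $2^k$. By hypothesis,
$$\sum_k2^{-k}\log\frac1{\varepsilon(p(k))}=\infty .$$
A term for which $p(k)$ is not good is at most $2^{-k/2}$. The terms with $p(k)=p$ sum to at most $2p^{-1}\log(1/\varepsilon(p))$. Hence the sum of $p^{-1}\log(1/\varepsilon(p))$ over good records diverges.

Let $p<p'$ be records, and let $e,e'$ be shortest representatives of $p\vartheta,p'\vartheta$ modulo $\mathbb Z^{2g}$. The vector $p'e-pe'$ is integral. It is nonzero because $p'|e|>p|e'|$. Thus $1\le2p'\varepsilon(p)$. For good records this gives
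$$p'\ge\tfrac12e^{\sqrt p},\qquad\log\frac1{\varepsilon(p')}\ge(2\varepsilon(p))^{-1/2}.$$
Keep either the even-numbered or the odd-numbered good records, so that the sum still diverges. The first inequality gives $\sum1/q_k<\infty$. Applying the second one twice gives the bound on $\varepsilon_{k+1}$ for large $k$. Discard finitely many terms. ∎

### 5.2. Inserting one compact curve

Let $\pi:L\to Y$ be the projection, $J_0$ the standard complex structure on $L$, and $B=\{|w|<1\}\subset L$. Fix a Kähler form $\varpi$ on $Y$, and use the metric $\varpi_0=\pi^*\varpi+i\,dw\wedge d\bar w$. In this section, $\|\cdot\|$ is the Hölder norm $C^{5,1/2}(B)$.

Call a smooth integrable complex structure $J$ on $B$ *admissible* if $\pi$ is $J$-holomorphic and $J-J_0=O(|w|^2)$.

Given $q$, put $\varepsilon=\varepsilon(q)$ and $\eta=\sqrt\varepsilon$. There is a smooth section $s$ of $L^{-q}$ with
$$|s|=1,\qquad\nabla s=i\alpha s,$$
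where $\alpha$ is a real harmonic $1$-form of size comparable to $\varepsilon$. To obtain it, choose $\alpha$ with the smallest periods for which $\exp(i\int\alpha)$ has the required multipliers. Define
$$h_q(\zeta)=\eta^{1/q}\zeta\,(1-s\zeta^q)^{-1/q}\quad(\zeta\in B),\qquad\Sigma_q=\{sw^q=-\eta\},$$
using the principal branch. The map $h_q:B\to L$ preserves fibres, and $\Sigma_q$ is a $q$-sheeted covering of $Y$.

**Proposition 6.** *There is $\varepsilon_*>0$ with the following property. Suppose that $\varepsilon\le\min\{\varepsilon_*,e^{-\sqrt q}\}$, and that $J'$ is admissible with $\|J'-J_0\|\le\exp(-\varepsilon^{-5})$. Then there is an admissible $J$ such that:*

1. *$\|J-J_0\|\le\varepsilon^{1/3}$;*
2. *$\Sigma_q$ is a $J$-holomorphic curve;*
3. *$h_q$ is a holomorphic embedding of $(\{|\zeta|^q<1/2\},J')$ into $(B,J)$.*

*Proof.* Constants are independent of $q$ and $J'$, and $\varepsilon_*$ is taken small enough. A quantity is *negligible* if it is $O(\varepsilon^A)$ for every $A$. Note that $q\le\log^2(1/\varepsilon)$.

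Write $h=h_q$, and use $\zeta$ on its source and $w$ on its target. The functions $Z=s\zeta^q$ and $W=sw^q$ are globally defined, and $W\circ h=\eta Z/(1-Z)$.

**Step 1: the model.** The map $h$ is a diffeomorphism from $B$ onto $\Omega=\{\operatorname{Re}W>-\eta/2\}$, with inverse $\zeta=w(\eta+W)^{-1/q}$. Let $J_*$ be the complex structure on $L$ whose $(0,1)$-vectors are spanned by the commuting fields
$$\partial_{\bar w},\qquad\partial_{\bar z}+\frac{s_{\bar z}}{q\eta}\,w^{q+1}\partial_w .$$
Both fields annihilate $z$ and $\eta w^{-q}+s$. The latter function equals $\zeta^{-q}$ on $\Omega$, and its zero set is $\Sigma_q$. So $J_*=h_*J_0$ on $\Omega$, and $\Sigma_q\subset B\setminus\overline\Omega$ is $J_*$-holomorphic. The structure $J_*$ is admissible, and
$$\|J_*-J_0\|\le Cq^6\varepsilon/\eta\le\tfrac12\varepsilon^{1/3}. \tag{9}$$
We will replace $J_*$ by $h_*J'$ on most of $B\cap\Omega$.

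**Step 2: a Stein collar.** Where $Z\notin[0,\infty)$, write $\log(-Z)=x+iy$ with $|y|<\pi$. Since $\alpha$ is harmonic, both $x$ and $y$ are $J_0$-pluriharmonic. With $\xi=q\,d\zeta/\zeta$, we have $\partial x=\xi/2$ and $\partial y=\xi/(2i)+\alpha^{1,0}$. Therefore
$$2i\,\partial x\wedge\bar\partial x+2i\,\partial y\wedge\bar\partial y\ \ge\ \tfrac14\,i\xi\wedge\bar\xi+\tfrac12\,i\alpha^{1,0}\wedge\alpha^{0,1}.$$
Let $\chi$ be the function of mean zero on $Y$ solving
$$i\partial\bar\partial\chi+\tfrac12\,i\alpha^{1,0}\wedge\alpha^{0,1}=\lambda\varpi$$
with $\lambda$ constant. Then $\lambda\ge c\varepsilon^2$ and $\chi=O(\varepsilon^2)$ in $C^2$. Put
$$x_0=-\eta/8,\qquad\psi=\varepsilon^{-2}(x-x_0)^2+y^2+\chi,\qquad M=\{\psi<(\pi-\eta/8)^2\}.$$
On $M$ we have $|x-x_0|\le4\varepsilon$ and $|y|\le\pi-\eta/9$. So $M$ is relatively compact in $B\cap\{Z\notin[0,\infty)\}$.

On $M$, the Levi form of $\psi$ for $J_0$ is at least $c\varepsilon^2$ times the metric. The derivatives of $\psi$ of order at most two are $O(\varepsilon^{-C})$, while $J'-J_0$ is negligible. So the same lower bound holds for $J'$, with a smaller $c$. Consequently $(M,J')$ is Stein, with strictly plurisubharmonic exhaustion $-\log((\pi-\eta/8)^2-\psi)$.

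Let
$$M_0=\{|x-x_0|<2\varepsilon^2,\ |y|<\pi-\eta/4\}.$$
On $M_0$ we have $\psi\le(\pi-\eta/8)^2-\eta/2$. Since $|d\psi|\le\varepsilon^{-2}$ on $M$, the distance from $M_0$ to $\partial M$ is at least $\varepsilon^3$.

**Step 3: correcting the fibre coordinate.** The form $f=\bar\partial_{J'}\log\zeta$ is globally defined on $M$, since the local branches of $\log\zeta$ differ by constants. It is $\bar\partial_{J'}$-closed, and its $C^{5,1/2}$ norm is at most $C\exp(-\varepsilon^{-5})$.

We use Hörmander's estimate in the following form [D, Ch. VIII, §6]. Suppose a Stein manifold carries a volume form $dV$ and a smooth function $\varphi$ with $\Theta=\operatorname{Ric}(dV)+i\partial\bar\partial\varphi>0$. Then for a smooth $\bar\partial$-closed $(0,1)$-form $f$ there is a smooth $v$ with $\bar\partial v=-f$ and
$$\int|v|^2e^{-\varphi}dV\le\int|f|_\Theta^2\,e^{-\varphi}dV,$$
provided the right side is finite.

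Apply this on $(M,J')$ with $dV=\varpi_0^2$ and $\varphi=\varepsilon^{-3}\psi$. The form $\operatorname{Ric}(dV)$ is uniformly bounded, because it involves only two derivatives of $J'$. Hence $\Theta$ dominates the metric. As $|\psi|\le10$ on $M$, we obtain
$$\|v\|_{L^2(M)}\le C\exp(10\varepsilon^{-3}-\varepsilon^{-5}).$$

Taking the trace of $i\,d\bar\partial_{J'}v=-i\,df$ gives a uniformly elliptic scalar equation with coefficients bounded in $C^{4,1/2}$. Interior Schauder estimates on balls of radius $\varepsilon^3/2$ lose only a power of $\varepsilon$. So $v$ is negligible in $C^{6,1/2}(M_0)$. By construction, $\log\zeta+v$ is $J'$-holomorphic.

**Step 4: gluing.** Choose a cutoff $\beta(x)$ equal to $1$ for $x\le x_0+\varepsilon^2/2$ and to $0$ for $x\ge x_0+\varepsilon^2$, with $j$-th derivative $O(\varepsilon^{-2j})$. Put
$$B_-=\{|Z|<e^{x_0}\},\qquad B_+=\{x_0-\varepsilon^2<x<0,\ |y|<\pi-\eta/4\}.$$
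Define $\tilde J=J'$ on $B_-$. On $B_+$, let $\tilde J$ be the complex structure with local holomorphic coordinates
$$(z,\ \log\zeta+\beta v).$$
These are coordinates because $\beta v$ is negligible in $C^{6,1/2}$. The two definitions agree on $B_-\cap B_+$, where $\beta=1$. The difference $\tilde J-J_0$ is negligible in $C^{5,1/2}$, and it vanishes for $x\ge x_0+\varepsilon^2$.

We claim that $h^{-1}(B)\subset B_-\cup B_+$. Suppose that $e^{x_0}\le|Z|<1$ and $|W\circ h|<1$. Then
$$\eta|Z|<|1-Z|\le\eta/8+|\arg Z| .$$
So $|\arg Z|>\eta/2$, that is, $|y|<\pi-\eta/2$. This proves the claim.

Let $K=h(\{|Z|\le e^{x_0+\varepsilon^2}\})$, a compact subset of $\Omega$. Define
$$J=h_*\tilde J\ \text{ on }B\cap\Omega,\qquad J=J_*\ \text{ on }B\setminus K .$$
By Step 1, the definitions agree on the overlap.

On $B\cap\Omega$ we have $\eta/2\le|\eta+W|\le2$, and $1-Z=\eta/(\eta+W)$ at corresponding points. So the derivatives of $h$ and $h^{-1}$ of order at most seven are $O(\varepsilon^{-C})$ there. Thus $\|J-J_*\|$ is negligible, and (9) gives assertion 1.

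Assertions 2 and 3 hold by construction, and $\pi$ is $J$-holomorphic. Near $Y$ we have $J-J_*=h_*(J'-J_0)=O(|w|^2)$. So $J$ is admissible. ∎

### 5.3. The limit surface

Take the sequence of Lemma 5. Discard initial terms so that $\varepsilon_k\le\min\{\varepsilon_*,2^{-6}\}$ for all $k$. Write $h_k$ and $\Sigma_k$ for the objects attached to $q_k$.

For each $n$, start from $J_{n+1}^{(n)}=J_0$. For $k=n,n-1,\dots,1$, obtain $J_k^{(n)}$ from $J'=J_{k+1}^{(n)}$ by Proposition 6 with $q=q_k$. This is possible because $\varepsilon_{k+1}^{1/3}\le\exp(-\varepsilon_k^{-5})$.

A subsequence of $J_1^{(n)}$ converges in $C^5_{\rm loc}$ to an almost complex structure $J$ of class $C^{5,1/2}$ with vanishing Nijenhuis tensor. By the Newlander–Nirenberg theorem, $X=(B,J)$ is a complex surface. The map $\pi$ is holomorphic and $J-J_0=O(|w|^2)$, so $Y$ is a complex curve in $X$.

A local holomorphic defining function of $Y$ has the form $c(z)w+O(|w|^2)$. Its $\bar\partial_{J_0}$ is $O(|w|^2)$, so $c$ is holomorphic. Hence $N_{Y/X}\cong L$.

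We now find compact curves converging to $Y$. From the definitions,
$$\Sigma_k\subset\{|w|\le e^{-b_k/3}\},\qquad|h_j(\zeta)|\le e^{-b_j/3}|\zeta|\quad\text{if }|\zeta|^{q_j}<\tfrac12. \tag{10}$$
The sums $\sum_{i=2}^k(b_i/3-1/q_{i-1})$ tend to $+\infty$. So for infinitely many $k$, the $k$-th sum is at least as large as all earlier ones, including the empty sum. For these $k$,
$$\tfrac13(b_{j+1}+\dots+b_k)\ge1/q_j\qquad(1\le j<k).$$
Descending induction on $j$, using (10), shows that
$$h_{j+1}\circ\dots\circ h_{k-1}(\Sigma_k)\subset\{|\zeta|\le e^{-(b_{j+1}+\dots+b_k)/3}\}\subset\{|\zeta|^{q_j}<1/2\}.$$
Therefore
$$C_k=h_1\circ\dots\circ h_{k-1}(\Sigma_k)\subset\{0<|w|\le e^{-(b_1+\dots+b_k)/3}\}$$
is a compact $J_1^{(n)}$-holomorphic curve for every $n\ge k$. It does not depend on $n$, so it is $J$-holomorphic. Since $\sum b_k=\infty$, every neighborhood of $Y$ contains some $C_k$.

By Ueda's theorem [U, Theorem 1], a curve of finite type has a neighborhood $V$ such that $V\setminus Y$ carries a strictly plurisubharmonic function. The curves $C_k$ rule this out. So $(Y,X)$ has infinite type.

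Suppose that $(Y,X)$ had a linearizing system. For large $k$, it would restrict to a nowhere vanishing holomorphic section of $\pi^*L$ on $C_k$, and this section would be parallel. Since $C_k\to Y$ is a finite covering, $L$ would be torsion. This contradiction proves Theorem C. ∎

## 6. Proof of Theorem D

Theorem A gives (b)⇒(a). The hypothesis says that the connected centre of $G^0$ consists of scalars. If $G^0=H$, then $\det N$ is torsion, and all three statements hold by Theorems A and B. So assume that $G^0=U(1)\cdot H$. Then $\det N$ is non-torsion.

**(c)⇒(b).** If $H$ has no nonconstant invariant, apply Theorem B. Otherwise $\det N$ is Brjuno. Let $e=[G:G^0]$. For $\gamma\in S$, write $\rho(\gamma^e)=\lambda h$ with $\lambda\in U(1)$ and $h\in H\subset SU(r)$. Then $\lambda^r=\det\rho(\gamma)^e$, and $\gamma^e$ acts on $E_m^H$ by $\lambda^{1-m}$. For $v\in E_m^H$, it follows that
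$$|\det\rho(\gamma)^{e(m-1)}-1|\,|v|\le r|\gamma^ev-v|\le re\,|\gamma v-v| .$$
Thus $\omega_N^{\rm ab}(n)\ge\omega_{\det N}(en)/(re)$, and Theorem B gives (b).

**(a)⇒(c).** Suppose that (c) fails. Put $G_1=G\cap SU(r)$. Then $G=U(1)\cdot G_1$ and $G_1/H$ is finite. Multiply the $G_1/H$-translates of a nonconstant homogeneous $H$-invariant, and take the $r$-th power. This gives a nonzero homogeneous polynomial $P$ of some degree $\nu=rd>0$ with
$$P(gw)=(\det g)^dP(w)\qquad(g\in G).$$
The bundle $L=(\det N)^d$ is not Brjuno, since $\omega_L\le d\,\omega_{\det N}$.

Choose flat frames with $T_{ij}\in G$, and put $t_{ij}=(\det T_{ij})^d$. Let $X_1$ be the surface given by Theorem C for $L$. Using its retraction, write its transition functions as
$$y_i=t_{ij}\,y_j\exp f_{ij}(z,y_j),\qquad f_{ij}(z,0)=0 .$$
Define a neighborhood $X$ of $Y$ by the transition functions
$$w_i=T_{ij}\,w_j\exp\big(f_{ij}(z,P(w_j))/\nu\big).$$
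The functions $P(w_j)$ transform like the $y_j$, and the $f_{ij}$ form an additive cocycle on $X_1$. So the cocycle condition holds. Clearly $N_{Y/X}=N$.

If $y_j\exp g_j(z,y_j)$ is a system of type $n$ on $X_1$, with $g_j(z,0)=0$, then
$$w_j\exp\big(g_j(z,P(w_j))/\nu\big) \tag{11}$$
is a system of type $n$ on $X$. Hence $(Y,X)$ has infinite type.

Since $G$ contains all unit scalars, $E_m^\Gamma=0$ for $m\ge2$. By Lemma 1, systems of type $n$ on $X$ are unique modulo $\mathcal I^{n+1}$. The same holds on $X_1$, so its systems of type $n$ determine a single formal linearizing system $\hat y_j(z,y_j)$.

Suppose that $(u_j)$ linearizes $(Y,X)$. Comparison with (11) for all $n$ gives the identity of formal series
$$P(u_j)=\hat y_j(z,P(w_j)).$$
Restrict it to a line $w_j=\tau v$ with $P(v)=1$. Then $\hat y_j(z,\tau^\nu)$ converges, so $(Y,X_1)$ is linearizable. This contradicts Theorem C, so (a) fails. ∎
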